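# Covariance Root Finding at Optimal Measurement Cost: Training Shallow Circuits with Logarithmically Many Shots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Covariance root finding (CoVaR), due to Boyd and Koczor, trains a variational circuit by driving many covariances between a Hamiltonian and an operator pool to zero. For $\nu$ parameters, a $p$-local Hamiltonian with $r$ terms and $N_c$ pool operators of locality $q$, they bounded the cost of one iteration by $\mathcal O(3^{p+q}\nu\log(rN_c)/\epsilon^2)$ shots. We lower this to $\mathcal O(3^q\ell\log(\nu N_c)/\epsilon^2)$, where $\ell\le\nu$ counts the parameters in a single light cone. For large pools we prove a matching black-box lower bound against adaptive single-copy measurements. We then bound the cost of the entire optimisation. For a depth-$D$ circuit on a lattice of $N$ qubits, the iteration converges to a well-conditioned root from a box whose width does not depend on $N$, so the initial fidelity may be exponentially small. Along a gapped path that the ansatz describes locally, with non-degenerate quantum Fisher information, it reaches the ground state to local accuracy $\epsilon$ with $\mathrm{poly}(D)\log(N)/\epsilon^2$ shots in total.

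## I. Introduction

The running time of a variational quantum algorithm is largely set by the number of circuit repetitions, or shots. This number usually grows with the system for two reasons: derivatives are measured one parameter at a time, and the known convergence guarantees require more iterations as qubits are added.

Boyd and Koczor [1] showed that a single circuit setting yields far more useful information than an energy. Their method, CoVaR, treats eigenstates as joint roots of many covariances, estimates these with classical shadows [2], and takes Levenberg-Marquardt steps. Their Statement 2 gives the cost of the required Jacobian as

$$N_s=\mathcal O\big(3^{p+q}\,\nu\,\log(rN_c)/\epsilon^2\big).\tag{1}$$

This is exponential in the locality of the Hamiltonian and linear in the number of parameters. They studied convergence numerically, and observed it when the initial state had a large overlap with an eigenstate.

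We improve on this in three ways. First, we remove the factor $3^p$ for every circuit and Hamiltonian, and replace $\nu$ by the size of a light cone. For lattice circuits of polylogarithmic depth, the second change is an exponential saving. Second, we prove that the new bound is optimal. Third, we prove convergence on lattices with a basin and an iteration count that do not depend on the number of qubits. At fixed depth, gap and conditioning, the best earlier guarantee we know for variational tracking of a ground state uses $\mathcal O(N^6)$ gradient steps [3]. Ours uses $\mathcal O(1)$ steps and $\mathcal O(\log N)$ shots at fixed local accuracy.

The remainder of this section fixes notation. Section II determines the cost of a Jacobian for general circuits, and Sec. III proves convergence. Section IV treats recompilation and spin models, and Sec. V compares the results with earlier work. Longer proofs are in the appendices.

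### A. Preliminaries: covariances and their estimation

Let $\mathcal H=\sum_{a=1}^r h_a\mathcal H_a$, where the $\mathcal H_a$ are Pauli strings of weight at most $p$, and put $\Lambda=\sum_a|h_a|$. The pool consists of Pauli strings $O_1,\dots,O_{N_c}$ of weight at most $q$. Throughout, $0<\epsilon\le1$ and $0<\delta\le1/2$.

**Definition 1 (Covariances [1]).** Write $\langle A,A'\rangle=\langle AA'\rangle-\langle A\rangle\langle A'\rangle$. In a state with parameters $\theta$, the covariance functions and their Jacobian are

$$f_k(\theta)=\langle O_k,\mathcal H\rangle,\qquad J_{kn}=\partial_nf_k(\theta).$$

Suppose each qubit is measured in an independently chosen Pauli basis. For a Pauli string $P$, let $m(P)$ be the probability that the bases match $P$ on its support. If they match, let $\hat o(P)$ be the product of the outcomes on that support divided by $m(P)$. Otherwise let $\hat o(P)=0$. Then

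$$\mathbb E\,\hat o(P)=\langle P\rangle,\qquad \mathbb E|\hat o(P)|=1,\qquad|\hat o(P)|\le1/m(P).\tag{2}$$

Uniform bases give the classical shadows of Ref. [2], with $m(P)=3^{-w}$ at weight $w$.

A complex random variable with $|V|\le b$ and $\mathbb E|V|\le4$ has variance at most $4b$. By Bernstein's inequality and a union bound, the empirical means of $M$ such variables are all within $\epsilon$ of their expectations, with probability at least $1-\delta$, after

$$\mathcal O\big(b\log(M/\delta)/\epsilon^2\big)\tag{3}$$

independent shots.

### B. Variational circuits and their light cones

The state $\rho(\theta)$ is prepared from a fixed input by fixed gates and by $\nu$ Pauli rotations $e^{-i\theta_nP_n/2}$, numbered in time order. Until Sec. III, the input may be mixed and the fixed gates may be arbitrary channels.

**Definition 2 (Light cones).** Start from the support of an operator $A$ and traverse the circuit backwards, adding the support of each gate that overlaps the current set. Let $L(A)$ be the set of parameters of the gates added in this way. We denote by $\ell$, with $1\le\ell\le\nu$, an upper bound on $|L(O_k)\cup L(\mathcal H_a)|$ for all $k$ and $a$.

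The expectation $\langle A\rangle$ depends only on the parameters in $L(A)$. A depth-$D$ circuit of short-range gates on a $d$-dimensional lattice has $\ell=\mathcal O((p+q)D^{d+1})$, whereas $\nu$ is typically of order $ND$.

We shift many parameters in every shot. Put $\kappa=1/(\ell+1)$. Draw independent $s_n$ equal to $+1$ or $-1$ with probability $\kappa/2$ each, and equal to $0$ otherwise. Then run the circuit at $\theta+\pi s/2$. Define

$$u_0(s_n)=\frac{1-s_n^2}{1-\kappa},\qquad u_1(s_n)=\frac{s_n}{\kappa},\qquad u_2(s_n)=\frac{s_n^2}{\kappa}-u_0(s_n).$$

For a multi-index $\alpha$ of order $|\alpha|\le2$, let $w_L^\alpha(s)=\prod_{n\in L}u_{\alpha_n}(s_n)$ if $\alpha$ is supported in $L$, and $w_L^\alpha=0$ otherwise.

**Lemma 1 (Sparse shifts).** Let $g(\theta)=\langle A\rangle$ depend only on the parameters in a set $L$ with $|L|\le\ell$. Then

$$\mathbb E\big[w_L^\alpha(s)\,g(\theta+\pi s/2)\big]=\partial^\alpha g(\theta),\qquad|w_L^\alpha|\le e(\ell+1)^{|\alpha|},\qquad\mathbb E|w_L^\alpha|\le2.$$

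*Proof.* In each single parameter, $g$ is a linear combination of $1$, $\cos\theta_n$ and $\sin\theta_n$. Writing $g_\pm$ for its values at $\theta_n\pm\pi/2$, we have the parameter-shift identities [4]

$$\partial_ng=\tfrac12(g_+-g_-),\qquad\partial_n^2g=\tfrac12(g_++g_-)-g.$$

Averaging over $s_n$ against $u_j$ therefore applies $\partial_n^j$. Independence gives the first claim, since shifts outside $L$ do not affect $g$. The bounds follow from $|u_0|\le1+1/\ell$ and $|u_1|,|u_2|\le\ell+1$, together with $\mathbb E|u_0|=\mathbb E|u_1|=1$ and $\mathbb E|u_2|=2$. ∎

Iterating the first shift identity also shows that every partial derivative of $\langle A\rangle$, of any order, is bounded by $\|A\|$.

## II. General results: the optimal cost of a Jacobian

### A. Measuring covariances of non-local Hamiltonians

The factor $3^{p+q}$ in Eq. (1) comes from treating $O_k\mathcal H_a$ as a generic Pauli string. For fixed $a$, however, each of these strings agrees with $\mathcal H_a$ on all but at most $q$ qubits. The next lemma exploits this in two ways. Part (a) combines a Hadamard test with shadows, as in Ref. [5], and part (b) uses biased bases, as in Ref. [6].

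**Lemma 2 (Readout).** Put $O_0=\mathrm{Id}$. Given $a$ and one copy of a state, one can produce numbers $y_0,\dots,y_{N_c}$ with $\mathbb Ey_k=\langle O_k\mathcal H_a\rangle$, $\mathbb E|y_k|\le2$ and $|y_k|\le2\mu$, where

(a) $\mu=3^q$, using one ancilla and at most $p$ controlled Pauli gates;

(b) $\mu=\min\{3^{p+q},\,[e(3+2p/q)]^q\}$, using single-qubit measurements only.

*Proof.* (a) Choose $c\in\{1,i\}$ uniformly. Perform the Hadamard test with outcome $z=\pm1$ and Kraus operators $K_z=(\mathrm{Id}+zc\mathcal H_a)/2$. Then measure in uniform bases and set $y_k=2\bar cz\,\hat o(O_k)$. We have

$$2\bar c\sum_zzK_z\rho K_z^\dagger=\mathcal H_a\rho+\bar c^{\,2}\rho\mathcal H_a .$$

The last term averages to zero over $c$, so Eq. (2) gives all three claims.

(b) Fix $0<\beta\le1/3$. On each qubit in the support of $\mathcal H_a$, choose the basis prescribed by $\mathcal H_a$ with probability $1-2\beta$, and each other basis with probability $\beta$. Choose uniformly elsewhere. Write $O_k\mathcal H_a=\omega P$ with $P$ a Pauli string and $|\omega|=1$, and set $y_k=\omega\,\hat o(P)$.

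Outside the support of $O_k$, the string $P$ agrees with $\mathcal H_a$. Hence $m(P)\ge\beta^q(1-2\beta)^p$. The choice $\beta=1/3$ gives the first value of $\mu$. The choice $\beta=q/(2p+3q)$ gives the second, because then $(1-2\beta)^{-p}\le(1+q/p)^p\le e^q$. ∎

### B. Estimating all columns at once

**Theorem 1.** For any circuit as in Sec. I B, all $f_k$ and all $J_{kn}$ can be estimated to additive error $\epsilon\Lambda$, with probability at least $1-\delta$, from

$$N_s=\mathcal O\big(3^q\,\ell\,\log(\nu N_c/\delta)/\epsilon^2\big)\tag{4}$$

shots. With single-qubit measurements only, $3^q$ is replaced by the $\mu$ of Lemma 2(b).

*Proof.* Rescale so that $\Lambda=1$. Put $g_k=\langle O_k\mathcal H\rangle$ and $o_k=\langle O_k\rangle$, so that

$$f_k=g_k-o_kg_0,\qquad J_{kn}=\partial_ng_k-g_0\,\partial_no_k-o_k\,\partial_ng_0 .$$

Every quantity on the right has modulus at most one. It therefore suffices to estimate each to error $\epsilon/7$.

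In each shot, draw $a$ with probability $|h_a|$ and independently draw $s$. Prepare $\rho(\theta+\pi s/2)$ and apply Lemma 2. For every $k$ and every $\alpha$ with $|\alpha|\le1$, form

$$V_k^\alpha=\mathrm{sgn}(h_a)\,w^\alpha_{L(O_k)\cup L(\mathcal H_a)}(s)\,y_k .$$

Averaging over the readout, then over $s$, and then over $a$ gives $\mathbb EV_k^\alpha=\partial^\alpha g_k$. The two lemmas also give $|V_k^\alpha|\le2e\mu(\ell+1)$ and $\mathbb E|V_k^\alpha|\le4$.

A second batch of shifted shots, measured directly in uniform bases, estimates $\partial^\alpha o_k$ through $w^\alpha_{L(O_k)}(s)\,\hat o(O_k)$. These variables obey the same bounds. Apply Eq. (3) to the $(2N_c+1)(\nu+1)$ variables. ∎

The classical processing takes polynomial time and involves no simulation of the circuit. In Ref. [1], $\epsilon$ is the error per Pauli expectation value, which corresponds to an error of order $\epsilon\Lambda$ per entry. Equations (1) and (4) are thus directly comparable. Since $\ell\le\nu$ and CoVaR uses $N_c\ge\nu$, neither version of Theorem 1 is ever worse in order than Eq. (1).

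Boyd and Koczor left non-local Hamiltonians as an open direction. For Jordan-Wigner encoded molecules $p$ is of order $N$, so Eq. (1) is exponential in $N$. Equation (4) does not depend on $p$.

### C. Optimality

By a *protocol* we mean a procedure that knows $\mathcal H$, the pool, the generators and the supports of all gates, but treats the fixed gates as black boxes. In each shot it chooses $\theta$ and an arbitrary measurement of one copy of $\rho(\theta)$. Both choices may depend on earlier outcomes. The procedures behind Eqs. (1) and (4) are protocols in this sense.

**Theorem 2.** Let $\epsilon\le1/3$, and consider protocols that estimate every $J_{kn}(0)$ to error $\epsilon\Lambda$ with probability at least $2/3$.

(a) Let $\ell\ge1$, $q\ge2$ and $M\ge(3^{q-1}\ell)^3$ be integers. For $N_c=3^{q-1}M$ and any $\nu$ with $\ell\le\nu\le N_c$, there are instances with $p=1$ that require

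$$N_s=\Omega\big(3^q\,\ell\,\log(\nu N_c)/\epsilon^2\big).$$

(b) Even for unitary circuits with a pure input and $p=q=N_c=1$, there are instances that require $N_s=\Omega(\ell/\epsilon^2)$.

The proof is in Appendix A. The instances in (a) contain a non-unitary fixed gate, and (b) shows that the factor $\ell$ is needed without one.

## III. Convergence of covariance root finding on a lattice

### A. Lattice problems

**Definition 3 (Lattice problem).** The qubits occupy distinct sites of $\mathbb Z^d$ or of a $d$-dimensional discrete torus. The state is $|\psi(\theta)\rangle=U(\theta)|0\rangle^{\otimes N}$, where $U$ has $D$ layers of non-overlapping unitary gates. The gates and the distinct strings $\mathcal H_a$ have diameter at most $R_0$, and $|h_a|\le1$. The pool consists of distinct strings of weight at most $q$ and diameter at most $R_0D$.

From here on, implied constants and degrees of polynomials depend only on $d$, $R_0$ and $q$.

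Let $U_{>n}$ be the part of the circuit after rotation $n$, and put $G_n=U_{>n}P_nU_{>n}^\dagger$. Then $\partial_n|\psi\rangle=-\tfrac i2G_n|\psi\rangle$. The energy $E=\langle\mathcal H\rangle$ satisfies $\partial_nE=-\mathrm{Im}\langle G_n,\mathcal H\rangle$, so its derivatives are covariances too. We call them *tangent constraints* and allow them alongside the Pauli constraints.

Let $\mathbf F(\theta)$ be the real vector of all $\mathrm{Re}f_k$, $\mathrm{Im}f_k$ and $\partial_nE$, and let $\mathbf J(\theta)$ be its Jacobian. An iteration selects some rows, estimates them, and applies the update of Ref. [1],

$$\theta'=\theta-\big(\hat{\mathbf J}^{\top}\hat{\mathbf J}+\lambda\,\mathrm{Id}\big)^{-1}\hat{\mathbf J}^{\top}\hat{\mathbf F}.\tag{5}$$

Within an iteration, all vectors and matrices are restricted to the selected rows.

We write $\|\cdot\|_\infty$ for the maximum norm of a vector and for the largest absolute row sum of a matrix. Put $\|\mathbf M\|_S=\max\{\|\mathbf M\|_\infty,\|\mathbf M^\top\|_\infty\}$. The spectral norm obeys Schur's bound $\|\mathbf M\|_2\le\|\mathbf M\|_S$.

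**Lemma 3 (Locality).** A lattice problem has a known sparsity pattern, respected by every $\mathbf J(\theta)$, and a number $B=\mathrm{poly}(D)\ge1$ with the following properties.

(i) For all $\theta$ and $\theta'$, $\|\mathbf J(\theta)\|_S\le B$ and $\|\mathbf J(\theta)-\mathbf J(\theta')\|_S\le B\|\theta-\theta'\|_\infty$.

(ii) If $\mathbf M$ respects the pattern, a polynomial of degree $t$ in $\mathbf M^\top\mathbf M$ has at most $B(1+t)^d$ non-zero entries per row.

(iii) For $0<\zeta\le1$, $\mathrm{poly}(D)\log(N/\delta)/\zeta^2$ shots with single-qubit measurements give $\|\hat{\mathbf F}-\mathbf F\|_\infty\le\zeta$ and $\|\hat{\mathbf J}-\mathbf J\|_S\le\zeta$ with probability at least $1-\delta$. The estimate $\hat{\mathbf J}$ respects the pattern.

The proof is in Appendix B. The errors in (iii) are absolute, so the extensive factor $\Lambda$ has also disappeared. We fix one $B=\mathrm{poly}(D)$ that is large enough for every locality bound in this paper.

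### B. A basin of attraction that does not shrink

An error of fixed size in every parameter has Euclidean norm of order $\sqrt\nu$, so we work in the maximum norm. Call a selection of rows *$\sigma$-regular* at $\theta^\star$ if on those rows $\|\mathbf J(\theta^\star)v\|_2\ge\sigma\|v\|_2$ for all $v$, where $0<\sigma\le1$. Define

$$K=8\sqrt{d!}\;B^{3/2}\sigma^{-2}\,(20B^2/\sigma^2)^{d/2},\qquad\varrho=\frac1{4KB}.\tag{6}$$

Neither number depends on $N$.

**Lemma 4 (Stable inversion).** Take a $\sigma$-regular selection. Suppose $\mathbf M$ respects the pattern and $\|\mathbf M-\mathbf J(\theta^\star)\|_S\le\sigma/2$. For $0\le\lambda\le1$, the matrix $\mathbf A=\mathbf M^\top\mathbf M+\lambda\,\mathrm{Id}$ satisfies $\|\mathbf A^{-1}\|_\infty\le K$ and $\|\mathbf A^{-1}\mathbf M^\top\|_\infty\le K$.

*Proof.* We have $\|\mathbf M\|_S\le2B$, and the singular values of $\mathbf M$ lie in $[\sigma/2,2B]$. So the spectrum of $\mathbf A$ lies in $[a,b]$ with $a=\sigma^2/4$ and $b=5B^2$. Put $z=1-a/b$ and expand

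$$\mathbf A^{-1}=b^{-1}\sum_{t\ge0}(\mathrm{Id}-\mathbf A/b)^t.$$

A row of the $t$-th power has Euclidean norm at most $z^t$, and at most $B(1+t)^d$ non-zero entries. Two applications of the Cauchy-Schwarz inequality give

$$\|\mathbf A^{-1}\|_\infty\le\frac{\sqrt B}{b}\sum_t(1+t)^{d/2}z^t\le\frac{\sqrt B}{b}\Big[\sum_t(1+t)^dz^t\Big]^{1/2}\Big[\sum_tz^t\Big]^{1/2}.$$

Since $(1+t)^d\le d!\binom{t+d}{d}$, the first bracket is at most $d!\,(1-z)^{-d-1}$. Therefore $\|\mathbf A^{-1}\|_\infty\le\sqrt{d!B}\,a^{-1}(b/a)^{d/2}=K/(2B)$, which implies both claims. ∎

**Theorem 3.** In a lattice problem, let $\|\mathbf F(\theta^\star)\|_\infty\le\xi$. Suppose that every iteration uses a selection that is $\sigma$-regular at $\theta^\star$ and a damping $0\le\lambda\le1/(8K)$. Let

$$\|\theta^{(0)}-\theta^\star\|_\infty\le\varrho,\qquad8K\xi\le\epsilon<\varrho .$$

Then $T=\lceil\log_2(\varrho/\epsilon)\rceil$ iterations of Eq. (5) give $\|\theta^{(T)}-\theta^\star\|_\infty\le\epsilon$ with probability at least $1-\delta$. The total number of shots is

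$$\mathrm{poly}(D,1/\sigma)\,\log(N/\delta)/\epsilon^2 .$$

*Proof.* Let $x=\theta-\theta^\star$ satisfy $\|x\|_\infty\le\varrho$, and suppose the estimates have accuracy $\zeta\le\varrho$. Then $\|\hat{\mathbf J}-\mathbf J(\theta^\star)\|_S\le\zeta+B\varrho\le1/(2K)\le\sigma/2$. Thus Lemma 4 applies with $\mathbf M=\hat{\mathbf J}$. The error after the step is

$$x'=\mathbf A^{-1}\big[\lambda x+\hat{\mathbf J}^\top(\hat{\mathbf J}x-\hat{\mathbf F})\big].$$

Integrating $\mathbf J$ along the segment from $\theta^\star$ to $\theta$ and using Lemma 3(i) gives

$$\|\mathbf J(\theta)x-\mathbf F(\theta)\|_\infty\le\tfrac B2\|x\|_\infty^2+\xi .\tag{7}$$

Replacing $\mathbf J$ and $\mathbf F$ by their estimates adds at most $2\zeta$. Hence

$$\|x'\|_\infty\le K\Big(\lambda\|x\|_\infty+\tfrac B2\|x\|_\infty^2+\xi+2\zeta\Big).\tag{8}$$

Put $\varrho_t=2^{-t}\varrho$. In iteration $t=0,\dots,T-1$, use accuracy $\zeta=\varrho_t/(16K)$ and failure probability $2^{t-T}\delta$. Note that $\varrho_t>\epsilon\ge8K\xi$. If $\|x\|_\infty\le\varrho_t$, each of the four terms in Eq. (8) contributes at most $\varrho_t/8$, so $\|x'\|_\infty\le\varrho_{t+1}$. Induction gives the stated accuracy, and the failure probabilities sum to less than $\delta$.

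By Lemma 3(iii), the number of shots is at most

$$\mathrm{poly}(D)\,K^2\varrho^{-2}\sum_{t<T}4^t\big[\log(N/\delta)+T-t\big].$$

The sum is $\mathcal O(4^T\log(N/\delta))$, and $2^T<2\varrho/\epsilon$. ∎

The theorem does not require $\psi(\theta^\star)$ to be a ground state, or the selection to contain tangent constraints. With exact data, an exact root and no damping, Eq. (8) gives quadratic convergence.

### C. Regularity from a spectral gap

For ground states, both hypotheses on $\theta^\star$ follow from physical conditions. A circuit of fixed depth generally makes a small error near every site, so we ask only for local accuracy.

**Definition 4 (Local accuracy).** Let $R=\mathcal O(D)$ be the length fixed in Appendix C. A state $\psi$ is *$\chi$-accurate* for a state $\phi$ if $|\langle A\rangle_\psi-\langle A\rangle_\phi|\le\chi\|A\|$ for every operator $A$ whose support has diameter at most $R$.

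The quantum Fisher information matrix of the ansatz is $\mathbf Q_{mn}=\mathrm{Re}\langle G_m,G_n\rangle$.

**Lemma 5 (Gapped ground states).** Let $0<\gamma,\Delta\le1$. Suppose $\mathcal H$ has a unique ground state $\phi$ and gap at least $\Delta$. Suppose also that $\mathbf Q(\theta^\star)\succeq\gamma\,\mathrm{Id}$ and that $\psi(\theta^\star)$ is $\chi$-accurate for $\phi$, with $\chi\le\gamma^2\Delta^2/(8B^2)$. Then $\|\mathbf F(\theta^\star)\|_\infty\le B\chi$. Moreover, every selection that contains the tangent constraints is $\sigma$-regular at $\theta^\star$, with $\sigma=\gamma^2\Delta^2/(8B)$.

The proof is in Appendix C. It assumes nothing about the global overlap of $\psi(\theta^\star)$ with $\phi$. The Pauli constraints may be resampled freely in every iteration, as in Ref. [1].

### D. Robustness to gate errors

Suppose each gate is replaced by a channel on the same qubits that differs from it by at most $\eta$ in diamond norm. A telescoping sum over a light cone shows that each measured Pauli expectation value changes by at most $\mathrm{poly}(D)\eta$. Since $\mathbb E|w_L^\alpha|\le2$, this adds $\mathrm{poly}(D)\eta$ to $\zeta$ in Lemma 3(iii).

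The proof of Theorem 3 only uses accuracies $\zeta\ge\epsilon/(16K)$. The theorem therefore remains valid for $\eta\le\epsilon/\mathrm{poly}(D,1/\sigma)$. This tolerable error rate does not depend on $N$.

## IV. Applications

### A. Recompilation

In the parameter-rediscovery problem of Ref. [1], the state is $U(\theta)^\dagger U(\theta^\star)|0\rangle^{\otimes N}$ and $\mathcal H=-\sum_jZ_j$. This Hamiltonian is gapped and $\chi=0$. For a lattice circuit with $\mathbf Q(\theta^\star)\succeq\gamma\,\mathrm{Id}$, Lemma 5 and Theorem 3 recover all hidden parameters from a start within distance $\varrho$. The cost is $\mathrm{poly}(D,1/\gamma)\log(N/\delta)/\epsilon^2$ shots.

Take, for example, one layer of $Y$ rotations, for which $\gamma=1$. A corner of the basin has fidelity $\cos^{2N}(\varrho/2)$ with the target, so convergence does not require a large overlap. The same example shows that the dependence on $N$ and $\epsilon$ in Theorem 3 is optimal.

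**Statement 1.** For this example, with $N\ge2$ and $3\epsilon\le\varrho$, finding $\theta^\star\in[-\varrho,\varrho]^N$ to error $\epsilon$ in every entry with probability $2/3$ requires $\Omega(\log(N)/\epsilon^2)$ shots.

*Proof.* Draw the $\theta_j^\star$ independently and uniformly from $\{0,3\epsilon\}$. A change of $\theta$ applies a known unitary to the output. Any protocol can therefore be simulated with $N_s$ copies of $\psi(0)$.

For one site, Helstrom's bound [7] limits the success probability to $1-c^{2N_s}/4$, where $c=\cos(3\epsilon/2)$. Equivalently, some operator with at most this trace dominates one half of each of the two candidate states. Its $N$-fold tensor power bounds the joint success probability by $(1-c^{2N_s}/4)^N$. Success therefore requires $c^{2N_s}\le4\ln(3/2)/N$, and $\ln(1/c)=\mathcal O(\epsilon^2)$. ∎

### B. Gapped spin models without a warm start

Hwang and Koczor [8] proposed initialising CoVaR by gradually deforming a solvable Hamiltonian into the target. We now bound the full cost of that strategy.

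**Theorem 4.** Consider lattice problems with a common ansatz and $\mathcal H(\tau)=(1-\tau)\mathcal H(0)+\tau\mathcal H(1)$ for $\tau\in[0,1]$. Let $0<\gamma,\Delta\le1$, and suppose each $\mathcal H(\tau)$ has a unique ground state and gap at least $\Delta$. Suppose there is a continuous curve $\theta^\star(\tau)$, known only at $\tau=0$, along which the ansatz is $\chi$-accurate for the ground state and $\mathbf Q\succeq\gamma\,\mathrm{Id}$.

Then there is $C=\mathrm{poly}(D,1/\gamma,1/\Delta)$ with the following property. For $C\chi\le\epsilon\le1/C$, CoVaR with tangent constraints finds $\theta$ with $\|\theta-\theta^\star(1)\|_\infty\le\epsilon$, with probability at least $1-\delta$. It uses at most $C+\log_2(1/\epsilon)$ iterations and

$$C\log(N/\delta)/\epsilon^2$$

shots in total. The output state is $(\chi+\mathrm{poly}(D)\epsilon)$-accurate for the ground state of $\mathcal H(1)$.

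*Proof.* Put $\sigma=\gamma^2\Delta^2/(8B)$ and $\xi=B\chi$, and take $K$ and $\varrho$ from Eq. (6). For a large enough polynomial $C$, Lemma 5 applies at every $\tau$, and $16K\xi\le\epsilon<\varrho$.

We first show that the curve moves slowly. Let $x=\theta-\theta^\star(\tau)$ satisfy $\|x\|_\infty\le\varrho$. Lemma 4 with $\mathbf M=\mathbf J_\tau(\theta)$ and $\lambda=0$ gives $\|x\|_\infty\le K\|\mathbf J_\tau(\theta)x\|_\infty$. Inserting Eq. (7) and using $KB\varrho/2=1/8$, we obtain

$$\|x\|_\infty\le2K\big(\|\mathbf F_\tau(\theta)\|_\infty+\xi\big).\tag{9}$$

Each row of $\mathbf F$ is linear in the $h_a$ and has $\mathrm{poly}(D)$ bounded terms (Appendix B). Hence $\|\mathbf F_\tau-\mathbf F_{\tau'}\|_\infty\le B|\tau-\tau'|$.

Take $\theta=\theta^\star(\tau')$ with $|\tau'-\tau|\le\varrho/(8KB)$. If $\|x\|_\infty\le\varrho$, then Eq. (9) gives

$$\|x\|_\infty\le2K\big(2\xi+B|\tau'-\tau|\big)\le\varrho/2 .$$

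The distance $\|x\|_\infty$ is continuous in $\tau'$ and vanishes at $\tau'=\tau$. It therefore never exceeds $\varrho/2$ on this interval.

Divide $[0,1]$ into $S=\lceil8KB/\varrho\rceil$ equal stages. At each stage take one step with $\lambda\le1/(8K)$, accuracy $\zeta=\varrho/(16K)$ and failure probability $\delta/(2S)$. By Eq. (8), the step reduces the error from at most $\varrho$ to at most $\varrho/2$. Advancing $\tau$ adds at most $\varrho/2$. We thus arrive within $\varrho$ of $\theta^\star(1)$, and Theorem 3 with failure probability $\delta/2$ completes the run. Enlarging $C$ covers the iteration and shot counts.

Finally, the expectation of an operator $A$ of diameter at most $R$ depends on $\mathrm{poly}(D)$ parameters, with each derivative bounded by $\|A\|$. This gives the last claim. ∎

If $D$, $1/\gamma$, $1/\Delta$ and $1/\epsilon$ are polylogarithmic in $N$, so is the total number of shots.

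## V. Comparison to existing techniques

### A. Relation to parallel derivative estimation

Lemma 1 is a randomised form of the column grouping used for sparse Jacobians by Curtis, Powell and Reid [9]. Quantum methods for measuring derivatives in parallel exist for commuting-block circuits [10]. Kerenidis [11] gives one for number-conserving circuits, based on random sign vectors. Song et al. [12] use light cones to limit the frequencies associated with a shared layer parameter. Theorem 1 needs no commutation or conservation law and returns a whole Jacobian.

The readouts in Lemma 2 adapt Refs. [5, 6]. Our contribution in Sec. II is the combined bound and the proof that the full product $3^q\ell\log(\nu N_c)/\epsilon^2$ is necessary. That proof builds on the likelihood-ratio method for single-copy measurements [13].

### B. Comparison to shadow tomography with collective measurements

Abbas et al. [14] reduce gradient estimation to shadow tomography, at exponential classical cost. Li [15] recently gave a polynomial-time algorithm that estimates $M$ observables from $\mathcal O(\log^5(M)/\epsilon^2)$ copies, and applied it to gradients. That bound counts copies of the input state. It does not count uses of the circuits that define the observables inside the collective measurement.

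Li's two-copy algorithm for Pauli strings removes the locality factor at a given circuit setting, at cost $\mathcal O(\log^2(M)/\epsilon^4)$. All of these methods need quantum memory and lie outside the model of Theorem 2. Each of our shots is one forward run of the circuit.

### C. Comparison to convergence guarantees from warm starts

Puig et al. [16] give trainability guarantees for adiabatic warm starts. The closest result to Theorem 4 is that of Žunkovič, Ballarin, Wright and Lubasch [3], who also assume a gap and a non-degenerate metric. They track the ground state within Euclidean distance $\gamma\Delta/(8\nu^{3/2}\|\mathcal H\|)$, using $\mathcal O(\nu^3\|\mathcal H\|^2\|\partial_\tau\mathcal H\|/(\gamma\Delta)^3)$ gradient steps. For extensive lattice problems with fixed $D$, $\gamma$ and $\Delta$, the guarantees compare as follows.

| | Ref. [3] | Theorem 4 |
|---|---|---|
| Basin | Euclidean radius of order $N^{-5/2}$ | constant in every parameter |
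| Iterations along the path | $\mathcal O(N^6)$ | $\mathcal O(1)$ |
| Tolerated ansatz error | total energy error of order $N^{-3}$ | small constant local error |

Their theorem also covers deep and non-geometric circuits, which ours does not.

### D. Relation to Hamiltonian learning

Haah, Kothari and Tang [17] analyse a Newton iteration in the maximum norm to learn a Hamiltonian from logarithmically many high-temperature Gibbs states. Section III B follows that strategy. In their setting, the high-temperature expansion controls the inverse Jacobian. Here that control comes from the gap, through Lemma 5, and from the polynomial argument for inverses of banded matrices [18], through Lemma 4.

## VI. Discussion

The convergence results are conditional. The ansatz must be locally accurate and its Fisher information non-degenerate, so redundant parameters have to be frozen. One also needs a starting point in the basin or a gapped path. The polynomials in $D$ are not optimised, and we make no claim about the system size at which the bounds become useful in practice.

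We also claim no computational quantum advantage. If the gates are known and the light cones are small enough to simulate, the same iteration can be run classically. Measurements matter when the cones are too large, or when part of the circuit is unknown.

Two questions remain open. One is whether the full product in Theorem 2(a) is needed for pure states. The other is whether Theorem 3 extends to overparametrised circuits, whose roots are not isolated.

## VII. Conclusion

For large pools and black-box single-copy access, the worst-case cost of the CoVaR Jacobian is $\Theta(3^q\ell\log(\nu N_c)/\epsilon^2)$. It does not depend on the locality of the Hamiltonian, and the total number of parameters enters only through the logarithm. Under the stated conditions on a lattice, the whole optimisation at fixed depth and local accuracy takes $\mathcal O(\log N)$ shots. Equation (1) assigns order $N\log N$ shots to a single iteration.

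## Appendix A: Proof of Theorem 2

Both constructions apply $e^{-i\theta_nY/2}$ to each of $\ell$ control qubits in $|0\rangle$. Let $c_0$ be the amplitude of $|0\cdots0\rangle$. Let $c_n$ be the amplitude of the state $|1_n\rangle$ in which only qubit $n$ is flipped. These amplitudes are real and satisfy

$$\sum_{n\ge1}c_n^2\le1-c_0^2,\qquad\sum_{n\ge1}(2c_0c_n)^2\le1,\qquad\partial_n(2c_0c_n)\big|_{\theta=0}=1 .$$

In each case we give a null instance with zero Jacobian, and alternatives that each have an entry $3\epsilon$, with $\Lambda=1$. A successful protocol distinguishes the null from a uniformly random alternative. Its two transcript distributions must therefore have total variation distance at least $1/3$. We bound this distance for each fixed value of the protocol's internal randomness.

### 1. The full product

**Instances.** Place a qubit at each internal node of a complete ternary tree of height $q-1$, and label the three outgoing edges $X$, $Y$ and $Z$. The paths from root to leaf define $3^{q-1}$ pairwise anticommuting Pauli strings $A_j$ of weight $q-1$ [19]. Add qubits $0,1,\dots,M$. Let $\mathcal H=Z_0$, and let the pool consist of the strings $A_jZ_i$ with $1\le i\le M$. The remaining $\nu-\ell$ parameters act on spectator qubits, which carry no information and can be ignored.

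In the null instance, the fixed gate outputs the maximally mixed state. In alternative $(n,j,i)$, it measures $|0\cdots0\rangle\langle1_n|+|1_n\rangle\langle0\cdots0|$ on the controls, with outcome $b\in\{0,\pm1\}$. It then resets the controls and the other registers to the state proportional to $\mathrm{Id}+\eta bZ_0A_jZ_i$, where $\eta=3\epsilon$. Thus

$$\rho(\theta)\propto\mathrm{Id}+2\eta c_0c_nZ_0A_jZ_i .$$

The covariance of $A_jZ_i$ with $\mathcal H$ is $2\eta c_0c_n$, whose $n$-th derivative at zero is $3\epsilon$.

**One shot.** All these states commute with $Z_1,\dots,Z_M$. We may therefore measure those operators first and give the outcome $z\in\{\pm1\}^M$ to the protocol. In every instance $z$ is uniform.

Let $\Pi$ be the POVM element subsequently observed on the other qubits. Group the alternatives by $g=(n,j)$, so that there are $\Gamma=3^{q-1}\ell$ groups. The likelihood ratio of $(g,i)$ to the null is $1+\eta z_iy_g$, where

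$$y_g=2c_0c_n\,\mathrm{Tr}(\Pi Z_0A_j)/\mathrm{Tr}\,\Pi .$$

Under the null, $y_g$ has mean zero given $z$ and the past. The squared expectations of pairwise anticommuting Pauli strings sum to at most one in any state. Hence $\sum_gy_g^2\le1$.

**Truncation.** All expectations below are under the null. Let $v_{g,t}$ be the expectation of $y_{g,t}^2$ given the shots before $t$, and put $v=10N_s/\Gamma$. Define $\tilde y_{g,t}=y_{g,t}$ if $\sum_{t'\le t}v_{g,t'}\le v$, and $\tilde y_{g,t}=0$ otherwise. Since $\sum_{g,t}v_{g,t}\le N_s$, at most a tenth of the groups are truncated on any transcript. Put

$$\mathcal L_{g,i,t}=\prod_{t'\le t}(1+\eta z_{i,t'}\tilde y_{g,t'}),\qquad\bar{\mathcal L}_{g,t}=\frac1M\sum_i\mathcal L_{g,i,t}.$$

The truncation at shot $t$ is determined by earlier shots, so both are martingales with mean one.

An untruncated factor has conditional second moment $1+\eta^2v_{g,t}\le e^{\eta^2v_{g,t}}$. Dividing $\mathcal L_{g,i,t}^2$ by the product of these exponentials gives a supermartingale. That product is at most $e^{\eta^2v}$, so $\mathbb E\mathcal L_{g,i,t}^2\le e^{\eta^2v}$.

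**Averaging within a group.** The increment of $\bar{\mathcal L}_{g,t}$ is $(\eta/M)\,\tilde y_{g,t}\sum_iz_{i,t}\mathcal L_{g,i,t-1}$. We have $|\tilde y_{g,t}|\le1$, and the $z_{i,t}$ are independent signs that are independent of the past. The increment therefore has second moment at most $\eta^2e^{\eta^2v}/M$. Martingale increments are orthogonal, so

$$\mathbb E(\bar{\mathcal L}_{g,N_s}-1)^2\le N_s\eta^2e^{\eta^2v}/M .$$

Suppose $N_s\eta^2\le\Gamma\ln(M)/20$. Then $e^{\eta^2v}\le\sqrt M$. Using $\Gamma\le M^{1/3}$, the right-hand side is at most $\ln(M)/(20M^{1/6})\le6/(20e)<1/9$.

The total variation distance equals $\mathbb E(1-\mathcal L)_+$, where $\mathcal L$ is the untruncated likelihood ratio averaged over all alternatives. Apply convexity over the groups, and bound the contribution of each truncated group by one. The distance is then at most

$$\frac1{10}+\max_g\frac12\,\mathbb E|\bar{\mathcal L}_{g,N_s}-1|\le\frac1{10}+\frac16<\frac13 .$$

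Hence $N_s>\Gamma\ln(M)/(180\epsilon^2)$. Since $\nu N_c\le N_c^2\le M^{8/3}$, part (a) follows. ∎

### 2. Unitary circuits

Add two flag qubits in $|00\rangle$ to the controls. Let $\mathcal H$ be $X$ on the first flag, and let the pool operator be $X$ on the second. The null gate is the identity. Alternative $n$ is the rotation in a single plane that sends

$$|1_n\rangle|00\rangle\mapsto\cos\varphi\,|1_n\rangle|00\rangle+\sin\varphi\,|0\cdots0\rangle|11\rangle,\qquad\varphi=\arcsin(3\epsilon).$$

Its covariance is $2c_0c_n\sin\varphi$. Its output has overlap $1-(1-\cos\varphi)c_n^2\ge1-9\epsilon^2c_n^2$ with the null output.

Put $v=10N_s/\ell$. We may assume $9\epsilon^2v\le1$, since otherwise the claim already holds. For fixed $n$, stop the protocol just before the sum of $c_n^2$ over its shots would exceed $v$.

The Bhattacharyya coefficient of the outcome distributions of a measurement is at least the overlap of the two states. Backward induction on the shots therefore shows that, with remaining budget $v'$, the coefficient of the remaining transcripts is at least $1-9\epsilon^2v'$. The stopped transcripts thus have total variation distance at most $\sqrt{18\epsilon^2v}$.

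Removing the stopping rule adds at most the null probability of stopping. Because $\sum_{n\ge1}c_n^2\le1$, that probability averages to at most $1/10$ over $n$. Success requires $1/10+\sqrt{180\epsilon^2N_s/\ell}\ge1/3$, which proves (b). ∎

## Appendix B: Proof of Lemma 3

Conjugation by any part of the circuit enlarges a support by distance $\mathcal O(D)$. If the backward light cones of $O_k$ and $\mathcal H_a$ are disjoint, then $\langle O_k\mathcal H_a\rangle$ factorises for every $\theta$, because the input is a product state. Hence

$$f_k=\sum_{a\text{ near }k}h_a\big(\langle O_k\mathcal H_a\rangle-\langle O_k\rangle\langle\mathcal H_a\rangle\big),\qquad\partial_nE=\sum_{a\text{ near }n}h_a\,\partial_n\langle\mathcal H_a\rangle .\tag{B1}$$

Here "near" means within distance $\mathcal O(D)$, and each sum has $\mathrm{poly}(D)$ terms.

Locate each row at its operator $O_k$ or its gate $n$. A row depends only on parameters within distance $\mathcal O(D)$, and we take all such pairs of rows and parameters as the pattern. The pattern has $\mathrm{poly}(D)$ entries in every row and column.

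(i) All derivatives of Pauli expectation values are bounded by one. By Eq. (B1), the entries of $\mathbf J$ and their first derivatives are bounded by $\mathrm{poly}(D)$. Each entry depends on $\mathrm{poly}(D)$ parameters. Summing over a row or a column gives both bounds.

(ii) A polynomial of degree $t$ in $\mathbf M^\top\mathbf M$ connects only parameters within distance $\mathcal O(tD)$. Such a ball contains $\mathcal O(D^{d+1}(1+t)^d)$ gates.

(iii) By Eq. (B1), each entry of $\mathbf F$ or $\mathbf J$ is a sum of $\mathrm{poly}(D)$ terms with bounded coefficients. Each term is a product of at most two quantities $\partial^\alpha\langle P\rangle$, where $|\alpha|\le2$ and $P$ is a Pauli string of weight $\mathcal O(1)$. There are $N\,\mathrm{poly}(D)$ such quantities, and error $\zeta/\mathrm{poly}(D)$ in each suffices.

Use sparse shifts and uniform bases. By Lemma 1 and Eq. (2), the estimator $w^\alpha_{L(P)}(s)\,\hat o(P)$ is unbiased, has absolute mean at most two, and is bounded by $\mathcal O(\ell^2)=\mathrm{poly}(D)$. Equation (3) gives the shot count. Entries outside the pattern are set to zero. ∎

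## Appendix C: Proof of Lemma 5

Write $\psi=\psi(\theta^\star)$ and $U=U(\theta^\star)$. Local accuracy does not directly control variances of extensive operators in $\phi$. We therefore express every quantity through commutators, which are local.

**Covariances as commutators.** Let $A$ be one of the operators $O_k$ or $G_n$, and let $\mathcal C$ be the support of $U^\dagger AU$. Define

$$\Pi_A=U\big(|0\rangle\langle0|_{\mathcal C}\otimes\mathrm{Id}\big)U^\dagger,\qquad A^\sharp=i[A,\Pi_A].$$

The operator $A^\sharp$ is Hermitian, has norm at most two, and is supported within distance $\mathcal O(D)$ of $A$. Since $\Pi_A\psi=\psi$ and $\Pi_AA\psi=\langle A\rangle_\psi\psi$, we have $A^\sharp\psi=i(A-\langle A\rangle_\psi)\psi$. For any Hermitian $A'$ it follows that

$$\langle[A^\sharp,A']\rangle_\psi=-2i\,\mathrm{Re}\langle A,A'\rangle_\psi,\qquad\langle[A,A']\rangle_\psi=2i\,\mathrm{Im}\langle A,A'\rangle_\psi .\tag{C1}$$

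Consider the operators $[A,\mathcal H]$ and $[A^\sharp,\mathcal H]$, and the three families

$$[G_m^\sharp,G_n],\qquad[G_m,[G_n,\mathcal H]],\qquad[G_m^\sharp,[G_n^\sharp,\mathcal H]] .$$

All have support of diameter $\mathcal O(D)$, and we let $R$ be a common bound. Members of the three families vanish unless gates $m$ and $n$ are within distance $\mathcal O(D)$. So $B=\mathrm{poly}(D)$ can be chosen to bound the norms of the first two operators, and the sum of the norms in each family over either index.

**The residual.** By Eq. (C1), each entry of $\mathbf F(\theta^\star)$ has modulus $\tfrac12|\langle[A,\mathcal H]\rangle_\psi|$ or $\tfrac12|\langle[A^\sharp,\mathcal H]\rangle_\psi|$. Every commutator with $\mathcal H$ has zero expectation in $\phi$. Local accuracy therefore gives $\|\mathbf F(\theta^\star)\|_\infty\le B\chi$.

**Variance in the true ground state.** Let $E_0$ be the ground energy. For any Hermitian $W$, the gap gives

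$$-\langle[W,[W,\mathcal H]]\rangle_\phi=2\langle W(\mathcal H-E_0)W\rangle_\phi\ge2\Delta\,\mathrm{Var}_\phi(W).\tag{C2}$$

For a real unit vector $v$, put $G_v=\sum_nv_nG_n$ and $G_v^\sharp=\sum_nv_nG_n^\sharp$. By Eq. (C1), $|\langle[G_v^\sharp,G_v]\rangle_\psi|=2v^\top\mathbf Qv\ge2\gamma$. Local accuracy and Schur's bound then give

$$|\langle[G_v^\sharp,G_v]\rangle_\phi|\ge2\gamma-B\chi\ge\gamma .$$

Equation (C2) with $W=G_v^\sharp$, together with Schur's bound, gives $\mathrm{Var}_\phi(G_v^\sharp)\le B/(2\Delta)$. Robertson's uncertainty relation now yields

$$\mathrm{Var}_\phi(G_v)\ge\frac{|\langle[G_v^\sharp,G_v]\rangle_\phi|^2}{4\,\mathrm{Var}_\phi(G_v^\sharp)}\ge\frac{\gamma^2\Delta}{2B}.\tag{C3}$$

**The tangent rows.** These rows of $\mathbf J$ form the Hessian of $E$. For $m\le n$, the operator $G_n$ does not depend on $\theta_m$, so

$$\partial_m\partial_nE=-\tfrac14\langle[G_m,[G_n,\mathcal H]]\rangle_\psi .$$

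Define $\mathbf S_{mn}=-\tfrac14\langle[G_m,[G_n,\mathcal H]]\rangle_\phi$ for all $m$ and $n$. This real matrix is symmetric by the Jacobi identity, because $\langle[[G_m,G_n],\mathcal H]\rangle_\phi=0$. Equations (C2) and (C3) give

$$v^\top\mathbf Sv\ge\tfrac\Delta2\,\mathrm{Var}_\phi(G_v)\ge\frac{\gamma^2\Delta^2}{4B}.$$

By local accuracy and Schur's bound, the Hessian differs from $\mathbf S$ by at most $B\chi\le\gamma^2\Delta^2/(8B)$ in spectral norm. Its smallest eigenvalue is therefore at least $\gamma^2\Delta^2/(8B)$. Adding further rows cannot decrease $\|\mathbf Jv\|_2$, which completes the proof. ∎
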